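\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\pnorm}[2]{\lVert#1\rVert_{#2}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sfg}{\mathsf{g}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Av}{\mathsf{Av}}
\DeclareMathOperator*{\argmin}{arg\,min}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
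\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}

\begin{document}

\title[A short proof of universality]{A short proof of universality for
regularized regression estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Shen showed that a structural property of a regularized regression
estimator passes from a Gaussian design to a general design with independent
entries, once the estimator is bounded in $\ell_\infty$ and the property is
visible as a gap in the Gaussian cost.

We give a short proof of this theorem and of the two comparison inequalities
that accompany it. We replace the Boltzmann factor of the loss by a weight that
agrees with it only up to a constant factor. One elementary inequality for this
weight then takes the place of the smoothing of the loss and of all
calculations with Gibbs measures.

The shorter proof gives a stronger statement. The penalty need not be
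continuous, only the first derivative of the loss is constrained, and the rate
for robust losses improves from $n^{-1/42}$ to $n^{-1/6}$, up to logarithms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let the response follow the linear model $Y=A\mu_0+\xi$, with an $m\times n$
design $A$, a signal $\mu_0\in\R^n$ and a noise vector $\xi\in\R^m$. A loss
$\psi_0$ and a penalty $\sff$ determine an estimator
$\hat\mu_A=\mu_0+\hat w_A$ through
\begin{align}\label{eq:reg}
\hat w_A\in\argmin_{w\in\R^n}H(w,A,\xi),\quad
H(w,A,\xi)\equiv\frac1m\sum_{i=1}^m\psi_0\big((Aw)_i-\xi_i\big)+\sff(\mu_0+w).
\end{align}
Let $m$ and $n$ be of the same order, and write $G$ for the design with i.i.d.\
$\mathcal N(0,1/m)$ entries. For convex problems, Gaussian min-max theorems
describe $\hat w_G$ precisely (cf.\ \cite{TAH18}). The main theorem of Han and
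Shen \cite[Theorem 3.1]{HS23} transfers such descriptions to other designs with
independent entries. The purpose of this paper is to prove that theorem by a
shorter argument.

\subsection{Structural universality}
Fix an exceptional set $\cS\subset\R^n$. The theorem has two hypotheses, which
involve numbers $z\in\R$, $\rho_0>0$, $L\ge1$ and $\epsilon_n\ge0$.
\begin{enumerate}
\item[(O1)] Each of the events $\{\pnorm{\hat w_A}{\infty}>L\}$ and
$\{\pnorm{\hat w_G}{\infty}>L\}$ has probability at most $\epsilon_n$.
\item[(O2)] Each of the events $\{\inf_{w\in\R^n}H(w,G,\xi)\ge z+\rho_0\}$ and
$\{\inf_{w\in\cS}H(w,G,\xi)\le z+2\rho_0\}$ has probability at most
$\epsilon_n$.
\end{enumerate}
It concludes that $\Prob(\hat w_A\in\cS)$ exceeds $4\epsilon_n$ by at most an
explicit error. Theorem \ref{thm:reg} below gives this conclusion for the
square loss and for Lipschitz losses, under the moment conditions of
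\cite{HS23} and with an error no larger than theirs. We also recover the three
general results \cite[Theorems 2.3--2.5]{HS23} at full strength.

\subsection{Comparison of cost optima}
The task is to compare, under two designs, the minimum of the cost over a
subset of a cube. As in \cite{Cha05,KM11,HS23}, we approximate the minimum by
the logarithm of a partition function over a net, and apply Lindeberg's method.
The work lies in bounding third derivatives. Han and Shen smooth the loss,
express the derivatives of the free energy through Gibbs averages of three
derivatives of the smoothed loss, remove one row from the Gibbs measure by an
association inequality, and expand the remaining moments. They then balance the
smoothing scale, the mesh and the temperature.

With $\psi_i$ the loss of the $i$-th observation, we use instead
\begin{align}\label{eq:Z}
Z(A)\equiv\sum_{v\in W}e^{-\beta m\sff_v}\prod_{i=1}^m k_i\big((Av)_i\big).
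\end{align}
Here $W$ is a net, $\sff_v$ is the infimum of the penalty over the feasible
part of the cell of $v$, and the $k_i$ are positive weights. Two observations
carry the proof.
\begin{itemize}
\item \emph{The weight $k_i$ has to match $e^{-\beta\psi_i}$ only up to a
constant factor.} Such a factor moves $(\beta m)^{-1}\log Z$ by $O(1/\beta)$,
which is within the error already made by passing to $Z$. Smoothness of $k_i$
is therefore free. The derivatives $\psi_i''$ and $\psi_i'''$ never appear, and
$\beta$ is the only parameter to tune.
\item \emph{The weight can be chosen to satisfy a two-point inequality,}
\begin{align}\label{eq:twopoint}
\abs{k^{(\ell)}(y)}\le\lambda(x)^\ell k(y)+\lambda(y)^\ell k(x),
\qquad x,y\in\R,\quad \ell=1,2,3,
\end{align}
with $\lambda$ of polynomial growth. As a function of one row $a$, the sum
\eqref{eq:Z} is a positive combination of the functions $k_i(a\cdot v)$.
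Summing \eqref{eq:twopoint} against its coefficients gives
$\abs{\partial^\ell Z}\le\Lambda^\ell Z$ with an explicit $\Lambda$, and
Lindeberg's method needs nothing else.
\end{itemize}
Bounds of the form $\abs{\partial^\ell Z}\le\Lambda^\ell Z$ also survive taking
reciprocals. This gives the max-min comparison in a few more lines.

\subsection{Related literature}
Lindeberg's method for soft maxima is due to Chatterjee \cite{Cha05,Cha06}; see
\cite{CH06} for a related treatment of the Sherrington--Kirkpatrick model. For
finite families with uniformly bounded derivatives, \cite[Section 1]{Cha05}
already has the balance that produces the exponent $1/6$. Our Lemma
\ref{lem:lindeberg} is a form of that argument with a non-constant derivative
bound. The method was brought to regression and related problems in
\cite{KM11,OT18}.

The closest work is \cite{HS23}. We take from it the formulation of the
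results, the passage from optima to optimizers, and the idea that unbounded
derivatives are handled by the independence of one row from the others. Adding
one row at a time is also standard for the perceptron \cite{Tal11}. Inequality
\eqref{eq:twopoint} is modelled on the two-replica proof of Chebyshev's
association inequality, which \cite{HS23} applies to a Gibbs measure. What we
add is the use of approximate weights with property \eqref{eq:twopoint}, and
the minimization of the penalty cell by cell.

Other work goes in different directions. Asymptotic universality for rows with
dependent coordinates is proved in \cite{MS22,LS24}. Universality of regression
estimators is derived from that of first order methods in \cite{Han24}.
Self-concordant barriers are used for convexly constrained least squares in
\cite{KS26}. We know of no other proof of the non-asymptotic comparison over
arbitrary subsets of a cube. We do not revisit the Ridge, Lasso and robust
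regression case studies of \cite{HS23}.

\subsection{Organization}
Section \ref{sec:general} states the general comparison results. Section
\ref{sec:reg} deduces the regression theorem, and Section \ref{sec:proofs}
contains the remaining proofs. The only result used without proof is the
classical moment inequality in Appendix \ref{sec:tools}.

\subsection{Notation}
The rows of $A$ are $a_1,\dots,a_m$, and $e_j$ is the $j$-th coordinate vector.
We write $\Av(\{x_i\})\equiv m^{-1}\sum_{i=1}^m x_i$,
$\log_+x\equiv1\vee\log x$, and
\[
\eta_n\equiv n^{-1/6}\log_+^{2/3}n,\qquad
K_\sfg\equiv1+\max_{0\le\ell\le3}\pnorm{\sfg^{(\ell)}}{\infty}.
\]
Test functions $\sfg$ are in $C^3(\R)$ and have $K_\sfg<\infty$. Constants $C$
may change between occurrences, and depend only on the parameters named in the
statement being proved. As in \cite{HS23}, minimizers are assumed to exist
where they are mentioned, and optima and minimizers are taken to be measurable.

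\section{Universality of optima and optimizers}\label{sec:general}

\subsection{Setup and assumptions}
For losses $\psi_1,\dots,\psi_m:\R\to\R$, a penalty $\sff:\R^n\to\R$ and a set
$\cS\subset\R^n$, let
\[
H_\psi(w,A)\equiv\frac1m\sum_{i=1}^m\psi_i(a_i\cdot w)+\sff(w),\qquad
\Phi_\cS(A)\equiv\inf_{w\in\cS}H_\psi(w,A).
\]
Fix $L\ge1$. The only condition on $\sff$ is that it is bounded below on
$[-L,L]^n$.

\begin{assumption}[Dimensions]\label{ass:dim}
The ratio $m/n$ lies in $[\tau,1/\tau]$, where $0<\tau<1$.
\end{assumption}

\begin{assumption}[Losses]\label{ass:loss}
Each $\psi_i$ is locally Lipschitz. There are $p\ge0$ and $K_1,\dots,K_m>0$
such that, for all $x\in\R$ and all points $y$ where $\psi_i$ is
differentiable,
\begin{align}\label{eq:slope}
\psi_i(y)\le\psi_i(x)+1\quad\Longrightarrow\quad
\abs{\psi_i'(y)}\le K_i(1+\abs x)^p.
\end{align}
\end{assumption}

In words, the slope on a sublevel set is controlled by any point near or above
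that level.

\begin{example}[Square loss]\label{ex:square}
Let $\psi_i(x)=(x-\xi_i)^2/2$. The premise of \eqref{eq:slope} gives
$\abs{y-\xi_i}\le\abs{x-\xi_i}+2$. So we may take $p=1$ and
$K_i=2+\abs{\xi_i}$.
\end{example}

\begin{example}[Robust loss]\label{ex:robust}
If $\psi_i$ is $L_0$-Lipschitz, take $p=0$ and $K_i=L_0$.
\end{example}

\begin{assumption}[Designs]\label{ass:design}
$A=A_0/\sqrt m$ and $B=B_0/\sqrt m$, where each of $A_0,B_0$ has independent
centered entries. For all $i,j$, we have $\E A_{0;ij}^2=\E B_{0;ij}^2$ and
$\E\abs{A_{0;ij}}^{3p+3}\vee\E\abs{B_{0;ij}}^{3p+3}\le M$.
\end{assumption}

\subsection{The optimum}
Put $\bar K\equiv\Av^{1/3}(\{K_i^3\})$ and
$\mathsf r_n\equiv\bar KL^{p+1}\eta_n$.

\begin{theorem}\label{thm:optimum}
Under Assumptions \ref{ass:dim}--\ref{ass:design} there is $C=C(\tau,p,M)$ such
that, for every nonempty $\cS\subset[-L,L]^n$, every test function $\sfg$ and
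every $\epsilon\in(0,1]$,
\begin{align}\label{eq:compare}
\big|\E\sfg\big(\Phi_\cS(A)/\epsilon\big)-\E\sfg\big(\Phi_\cS(B)/\epsilon\big)\big|
\le CK_\sfg\,\mathsf r_n/\epsilon.
\end{align}
Hence, for all $z\in\R$ and $t>0$,
\begin{align}\label{eq:tail}
\Prob\big(\Phi_\cS(A)>z+t\big)\le\Prob\big(\Phi_\cS(B)>z\big)
+C(1\vee t^{-1})\,\mathsf r_n.
\end{align}
\end{theorem}

\subsection{The optimizer}
Let $\hat w_A$ minimize $H_\psi(\cdot,A)$ over $\R^n$.

\begin{theorem}\label{thm:optimizer}
Let Assumptions \ref{ass:dim}--\ref{ass:design} hold with $B=G$. For a
measurable set $\cS\subset\R^n$, $z\in\R$ and $\rho_0>0$, put
\begin{align*}
\mathfrak p\equiv{}&\Prob\big(\pnorm{\hat w_A}{\infty}>L\big)
+\Prob\big(\pnorm{\hat w_G}{\infty}>L\big)\\
&+\Prob\big(\Phi_{\R^n}(G)\ge z+\rho_0\big)
+\Prob\big(\Phi_\cS(G)\le z+2\rho_0\big).
\end{align*}
Then $\Prob(\hat w_A\in\cS)\le\mathfrak p+C(1\vee\rho_0^{-1})\,\mathsf r_n$,
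where $C=C(\tau,p,M)$.
\end{theorem}

To compare with \cite{HS23}, we recall its condition on the losses. There are
$q_0,\dots,q_3\ge0$ and $L_{\psi_i}\ge1$ and, for each $\rho\in(0,\bar\rho)$,
numbers $\mathscr M(\rho)\le1\le\mathscr D(\rho)$ and nonnegative $C^3$
functions $\psi_{i;\rho}$, such that
\begin{align}\label{eq:HSloss}
\begin{gathered}
\abs{\psi_i(x)}\le L_{\psi_i}(1+\abs x^{q_0}),\qquad
\pnorm{\psi_{i;\rho}-\psi_i}{\infty}\le\mathscr M(\rho),\\
\abs{\psi_{i;\rho}^{(\ell)}}\le\mathscr D(\rho)\big(1+\psi_{i;\rho}^{q_\ell}\big),
\qquad\ell=1,2,3.
\end{gathered}
\end{align}

\begin{corollary}\label{cor:HS}
Suppose \eqref{eq:HSloss} holds, with only $\ell=1$ required, in place of
Assumption \ref{ass:loss}. Set $p=q_0q_1$. Then Theorems \ref{thm:optimum} and
\ref{thm:optimizer} hold with $C=C(\tau,q_0,q_1,M)$ and with $\mathsf r_n$
replaced by
\[
\tilde{\mathsf r}_n\equiv\inf_{0<\rho<\bar\rho}\Big\{\mathscr M(\rho)
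+\mathscr D(\rho)\Av^{1/3}\big(\{L_{\psi_i}^{3q_1}\}\big)L^{p+1}\eta_n\Big\}.
\]
\end{corollary}

This contains \cite[Theorems 2.3 and 2.4]{HS23}. With
$\mathsf q\equiv\max\{q_3,q_1+q_2,3q_1\}$ and
$\bar{\mathsf q}\equiv q_0\mathsf q+3$, those theorems assume
$\bar{\mathsf q}$ moments and have the rate
\[
\inf_{\rho}\bigg\{\mathscr M(\rho)+\mathscr D^3(\rho)\inf_{\delta}
\bigg[\mathscr M_\sff(L,\delta)+\Av^{1/3}\big(\{L_{\psi_i}^{\mathsf q}\}\big)
\frac{L^{\bar{\mathsf q}/3}\log_+^{2/3}(L/\delta)}{n^{1/6}}\bigg]\bigg\}.
\]
Here $0<\delta<n^{-(p+4)/2}$, and $\mathscr M_\sff(L,\cdot)$ is the
$\ell_\infty$ modulus of continuity of $\sff$ on $[-L,L]^n$. This rate is at
least $\tilde{\mathsf r}_n$, because $\mathsf q\ge3q_1$,
$\bar{\mathsf q}\ge3p+3$ and $L/\delta\ge n$. It is finite only if $\sff$ is
bounded on the cube.

\subsection{The max-min optimum}
Let $\cS_u\subset[-L_u,L_u]^m$ and $\cS_w\subset[-L_w,L_w]^n$ be nonempty,
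where $L_u,L_w\ge1$, and put $L\equiv L_u+L_w$. For a function $Q$, let
\[
X(u,w;A)\equiv u^\top Aw+Q(u,w),\qquad
\Psi(A)\equiv\sup_{u\in\cS_u}\inf_{w\in\cS_w}X(u,w;A).
\]
Let $\mathscr M_Q(L,\cdot)$ be the $\ell_\infty$ modulus of continuity of $Q$
on $[-L,L]^{m+n}$. The next statement is \cite[Theorem 2.5]{HS23}. It is not
needed for the regression theorem.

\begin{theorem}\label{thm:maxmin}
Let $A$ and $B$ each have independent entries, with matching first and second
moments, and put
$M_\ell\equiv\sum_{i,j}(\E\abs{A_{ij}}^\ell+\E\abs{B_{ij}}^\ell)$. For an
absolute constant $C$ and every $\delta\in(0,1)$,
\begin{align*}
&\big|\E\sfg(\Psi(A))-\E\sfg(\Psi(B))\big|\\
&\qquad\le CK_\sfg\Big\{M_1L\delta+\mathscr M_Q(L,\delta)
+\big[(m+n)\log_+(L/\delta)\big]^{2/3}M_3^{1/3}L^2\Big\}.
\end{align*}
The same bound holds for min-max.
\end{theorem}

\section{Application to high dimensional regression}\label{sec:reg}

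We return to \eqref{eq:reg}. The penalty is now any function that is bounded
below on bounded sets.

\begin{theorem}\label{thm:reg}
Let Assumption \ref{ass:dim} hold. Let $A=A_0/\sqrt m$, where $A_0$ has
independent entries of mean $0$ and variance $1$, and let $\xi$ be independent
of $A$ and of $G$. Consider either of the following cases.
\begin{enumerate}
\item $\psi_0(x)=x^2/2$ and $\max_{i,j}\E\abs{A_{0;ij}}^6\le M$. Put
$\kappa\equiv M_\xi^{1/3}L^2$, where
$M_\xi\equiv1+\Av(\{\E\abs{\xi_i}^3\})$.
\item $\psi_0$ is $L_0$-Lipschitz and $\max_{i,j}\E\abs{A_{0;ij}}^3\le M$. Put
$\kappa\equiv L_0L$.
\end{enumerate}
If a measurable set $\cS$ satisfies {\rm(O1)} and {\rm(O2)} under the joint
laws of $(A,\xi)$ and $(G,\xi)$, then for some $C=C(\tau,M)$,
\[
\Prob(\hat w_A\in\cS)\le4\epsilon_n+C(1\vee\rho_0^{-1})\,\kappa\,\eta_n.
\]
\end{theorem}

For $n\ge2$, the error in \cite[Theorem 3.1]{HS23} is a constant multiple of
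$(1\vee\rho_0^{-3})M_\xi^{1/3}L^2\eta_n$ in case (1). In case (2) it is a
multiple, depending on $L_0$, of $(1\vee\rho_0^{-3})(L\eta_n)^{1/7}$, and that
bound is trivial unless $L\eta_n\le1$. So Theorem \ref{thm:reg} implies it in
both cases. The further hypotheses made there (a polynomial modulus of
continuity for $\sff$, independent noise coordinates, and $L\le n$) are not
needed.

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Condition on $\xi$. Apply Theorem \ref{thm:optimizer} to the losses
$\psi_i=\psi_0(\cdot-\xi_i)$ and the penalty $\sff(\mu_0+\cdot)$, using
Examples \ref{ex:square} and \ref{ex:robust}. Then average over $\xi$. By (O1)
and (O2), $\E\mathfrak p\le4\epsilon_n$. In case (1), $p=1$ and
$\E\bar K\le(\E\bar K^3)^{1/3}\le3M_\xi^{1/3}$. In case (2), $p=0$ and
$\bar K=L_0$.
\end{proof}

\section{Proofs for Section \ref{sec:general}}\label{sec:proofs}

\subsection{Lindeberg's method for a logarithm}

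\begin{lemma}\label{lem:lindeberg}
Let $X,Y$ be independent random vectors in $\R^N$, each with independent
coordinates, with $\E X_j=\E Y_j$ and $\E X_j^2=\E Y_j^2<\infty$. Put
$T_j\equiv(X_1,\dots,X_{j-1},0,Y_{j+1},\dots,Y_N)$. Suppose that $U>0$ is
$C^3$, that $\Lambda\ge0$ is continuous, and that
\begin{align}\label{eq:relative}
\abs{\partial_j^\ell U}\le\Lambda^\ell U\quad\text{on }\R^N,
\qquad j\le N,\quad\ell=1,2,3.
\end{align}
Then for $\abs\theta\le1$ the function $F\equiv\sfg(\theta\log U)$ satisfies
\[
\abs{\E F(X)-\E F(Y)}\le3K_\sfg\abs\theta\sum_{j=1}^N\sum_{V=X_j,Y_j}
\E\Big[\abs V^3\sup_{\abs t\le\abs V}\Lambda(T_j+te_j)^3\Big].
\]
\end{lemma}

\begin{proof}
The function $h(u)\equiv\sfg(\theta\log u)$ has
$\abs{h^{(r)}(u)}\le r!\,K_\sfg\abs\theta u^{-r}$ for $r=1,2,3$. Hence
\[
\abs{\partial_j^3F}
=\big|h'(U)\,\partial_j^3U+3h''(U)\,\partial_jU\,\partial_j^2U
+h'''(U)(\partial_jU)^3\big|\le13K_\sfg\abs\theta\Lambda^3.
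\]
Write $\E F(X)-\E F(Y)=\sum_j\E[F(T_j+X_je_j)-F(T_j+Y_je_j)]$, and expand both
terms to second order at $T_j$. Given $T_j$, the two Taylor polynomials have
the same mean. The remainders give the stated bound.
\end{proof}

\subsection{Approximate Boltzmann weights}

\begin{lemma}\label{lem:weight}
Let $\psi$ satisfy Assumption \ref{ass:loss} with constants $K$ and $p$, and
let $\beta\ge1$. There is a smooth function $k$ with
$e^{-2}\le ke^{\beta\psi}\le e^2$ that satisfies \eqref{eq:twopoint} with
$\lambda(x)=C\beta K(1+\abs x)^p$, where $C$ is absolute.
\end{lemma}

\begin{proof}
We round $\phi\equiv\beta\psi$ to integer levels and smooth each step. For
$r\in\mathbb Z$ let
\[
s_r\equiv\inf\{\beta K(1+\abs x)^p:\ \phi(x)\ge r\}.
\]
By \eqref{eq:slope}, $\abs{\phi'}\le s_r$ a.e.\ on $\{\phi\le r+1\}$. So the
sets $\{\phi\le r\}$ and $\{\phi\ge r+1\}$ are at distance at least $1/s_r$.
Convolve the indicator of the $1/(2s_r)$-neighborhood of the first set with a
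fixed smooth probability density, rescaled to have support in
$[-1/(4s_r),1/(4s_r)]$. The result $\chi_r$ takes values in $[0,1]$, equals $1$
near the first set and $0$ near the second, and has
$\abs{\chi_r^{(\ell)}}\le(Cs_r)^\ell$ for $\ell=1,2,3$. (If $s_r=\infty$, then
$\phi<r$ everywhere, and we take $\chi_r\equiv1$.) Define
$k\equiv\sum_{r\in\mathbb Z}e^{-r}\chi_r$.

Fix $y$ and let $r=\lfloor\phi(y)\rfloor$. Since $\phi$ is continuous, $y$ has
a neighborhood on which $\chi_t=0$ for all $t<r$ and $\chi_t=1$ for all $t>r$.
There $k=e^{-r}\big(\chi_r+(e-1)^{-1}\big)$. This shows that $k$ is smooth,
that $e^{-2}\le ke^\phi\le e^2$, and that
\[
\abs{k^{(\ell)}(y)}\le e^{1-\phi(y)}(Cs_r)^\ell.
\]
If $\phi(x)\ge\phi(y)$, then $s_r\le\beta K(1+\abs x)^p$ and
$e^{-\phi(y)}\le e^2k(y)$, so the first term of \eqref{eq:twopoint} suffices.
Otherwise $s_r\le\beta K(1+\abs y)^p$ and
$e^{-\phi(y)}\le e^{-\phi(x)}\le e^2k(x)$, so the second term suffices.
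\end{proof}

\begin{remark}
For the two losses of Theorem \ref{thm:reg} the construction can be skipped.
For the square loss, $e^{-\beta\psi}$ itself is a suitable weight. For a
$K$-Lipschitz loss, so is the convolution of $e^{-\beta\psi}$ with a smooth
bump of width $1/(\beta K)$. The lemma treats all losses at once.
\end{remark}

\subsection{Replacing one row}

\begin{proposition}\label{prop:row}
Let Assumptions \ref{ass:dim} and \ref{ass:design} hold, and let $a_i,b_i$ be
the $i$-th rows of $A,B$. Let $k$ be as in Lemma \ref{lem:weight}, and let
$U(a)\equiv\sum_{v\in W}c_vk(a\cdot v)$, where $W\subset[-1,1]^n$ is finite and
nonempty and all $c_v>0$. Then for $\abs\theta\le1$ and some $C=C(\tau,p,M)$,
\[
\big|\E\sfg\big(\theta\log U(a_i)\big)-\E\sfg\big(\theta\log U(b_i)\big)\big|
\le CK_\sfg\abs\theta\,\beta^3K^3n^{-1/2}.
\]
\end{proposition}

\begin{proof}
Let $\pi_v\equiv c_v/\sum_{v'}c_{v'}$. Put $y=a\cdot v$ and $x=a\cdot v'$ in
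\eqref{eq:twopoint}, multiply by $c_v\pi_{v'}=\pi_vc_{v'}$, and sum over $v$
and $v'$. Since $\abs{v_j}\le1$, we get
\[
\abs{\partial_j^\ell U(a)}\le\sum_vc_v\abs{k^{(\ell)}(a\cdot v)}
\le2U(a)\sum_v\pi_v\lambda(a\cdot v)^\ell.
\]
By Jensen's inequality, \eqref{eq:relative} holds with
$\Lambda(a)^3\equiv8\sum_v\pi_v\lambda(a\cdot v)^3$.

Apply Lemma \ref{lem:lindeberg} to independent copies $X$ of $a_i$ and $Y$ of
$b_i$. We have $\Lambda(T_j+te_j)\le(1+\abs t)^p\Lambda(T_j)$, and $V$ is
independent of $T_j$. So each of the $2n$ expectations in that lemma is at most
\[
\E\big[\abs V^3(1+\abs V)^{3p}\big]\cdot\E\Lambda(T_j)^3.
\]
The first factor is at most $Cm^{-3/2}$ by Assumption \ref{ass:design}. Theorem
\ref{thm:MZ} gives $\E\abs{T_j\cdot v}^{3p+3}\le C$ for each $v\in W$, so the
second factor is at most $C\beta^3K^3$. Finally $nm^{-3/2}\le Cn^{-1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:optimum}}
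Replacing $\psi_i$, $\sff$, $\cS$ by $\psi_i(L\,\cdot)/\epsilon$,
$\sff(L\,\cdot)/\epsilon$, $\cS/L$ preserves \eqref{eq:slope}, with $K_i$
replaced by $K_iL^{p+1}/\epsilon$. So we may assume $L=\epsilon=1$. We may also
assume $\mathsf r_n\le1$, since $\sfg$ is bounded. Set
\[
\beta\equiv\frac{\log_+n}{\mathsf r_n}\ge1,\qquad\text{so that}\qquad
\beta^{-1}\log_+n=\mathsf r_n=\beta^2\bar K^3n^{-1/2}.
\]

\noindent(\textbf{Step 1}). We approximate the optimum by \eqref{eq:Z}. Let
$\delta\equiv n^{-(p+2)/2}$, and partition $[-1,1]^n$ into at most
$(3/\delta)^n$ boxes of side at most $\delta$. In each box that meets $\cS$
choose a point $v$, and let $\sff_v$ be the infimum of $\sff$ over the part of
$\cS$ in that box. Let $W$ be the set of chosen points, and let $k_i$ be the
weight of Lemma \ref{lem:weight} for $\psi_i$. Define $Z$ by \eqref{eq:Z}, and
put $\Phi^\beta\equiv-(\beta m)^{-1}\log Z$.

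Taking $x=y$ in \eqref{eq:slope} shows that $w\mapsto\psi_i(a_i\cdot w)$ varies
by at most $\delta K_i(1+\pnorm{a_i}{1})^{p+1}$ on each box. Also, $Z$ lies
between its largest term and $\abs W$ times that term. Therefore
\[
\abs{\Phi_\cS(A)-\Phi^\beta(A)}
\le\frac\delta m\sum_{i=1}^mK_i\big(1+\pnorm{a_i}{1}\big)^{p+1}
+\frac{2m+\log\abs W}{\beta m}.
\]
Minkowski's inequality gives $\E(1+\pnorm{a_i}{1})^{p+1}\le Cn^{(p+1)/2}$. So
the right side has mean at most
$C\bar Kn^{-1/2}+C\beta^{-1}\log_+n\le C\mathsf r_n$. The same holds for $B$.

\noindent(\textbf{Step 2}). Take $A$ and $B$ independent, and replace the rows
of $A$ by those of $B$ one at a time. Given all rows but the $i$-th, $Z$ has
the form of $U$ in Proposition \ref{prop:row}, with $k=k_i$. Applying that
proposition with $\theta=-1/(\beta m)$ and summing over $i$,
\[
\big|\E\sfg(\Phi^\beta(A))-\E\sfg(\Phi^\beta(B))\big|
\le CK_\sfg\,\beta^2\bar K^3n^{-1/2}=CK_\sfg\,\mathsf r_n.
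\]
Together with Step 1, this proves \eqref{eq:compare}.

For \eqref{eq:tail}, fix a smooth $\sfg_0:\R\to[0,1]$ that equals $0$ on
$(-\infty,0]$ and $1$ on $[1,\infty)$. Apply \eqref{eq:compare} with
$\epsilon=1\wedge t$ and $\sfg=\sfg_0(\cdot-z/\epsilon)$. \qed

\subsection{Proof of Theorem \ref{thm:optimizer}}
Let $\cC\equiv[-L,L]^n$. We may assume that $\cS\cap\cC$ is nonempty, since
otherwise $\Prob(\hat w_A\in\cS)\le\Prob(\hat w_A\notin\cC)\le\mathfrak p$.
With $\epsilon\equiv1\wedge\rho_0$ and $\sfg_0$ as above, put
\[
h(x)\equiv\sfg_0\big((x-z-\rho_0)/\epsilon\big),\qquad
D(A)\equiv1-h\big(\Phi_{\cS\cap\cC}(A)\big)+h\big(\Phi_\cC(A)\big)\ge0.
\]
If $\hat w_A\in\cS\cap\cC$, the two optima coincide and $D(A)=1$. Two
applications of \eqref{eq:compare} give
\[
\Prob(\hat w_A\in\cS)\le\Prob(\hat w_A\notin\cC)+\E D(G)+C\mathsf r_n/\epsilon.
\]
Now $1-h(\Phi_{\cS\cap\cC}(G))$ vanishes unless $\Phi_\cS(G)\le z+2\rho_0$.
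Likewise $h(\Phi_\cC(G))$ vanishes unless $\hat w_G\notin\cC$ or
$\Phi_{\R^n}(G)\ge z+\rho_0$. So $\E D(G)$ is at most the sum of the last three
terms of $\mathfrak p$. \qed

\subsection{Proof of Corollary \ref{cor:HS}}
If $\psi_{i;\rho}(y)\le\psi_{i;\rho}(x)+1$, then
\[
0\le\psi_{i;\rho}(y)\le\psi_i(x)+2\le4L_{\psi_i}(1+\abs x)^{q_0}.
\]
So $\psi_{i;\rho}$ satisfies \eqref{eq:slope} with $p=q_0q_1$ and
$K_i=2\mathscr D(\rho)(4L_{\psi_i})^{q_1}$. Replacing $\psi_i$ by
$\psi_{i;\rho}$ changes every $\Phi_\cS$ by at most $\mathscr M(\rho)$. Hence
\eqref{eq:compare} holds with $\tilde{\mathsf r}_n$. The proofs of
\eqref{eq:tail} and Theorem \ref{thm:optimizer} use the losses only through
\eqref{eq:compare}. \qed

\subsection{Proof of Theorem \ref{thm:maxmin}}
Put $d\equiv(m+n)\log_+(L/\delta)$ and $R\equiv d^{2/3}M_3^{1/3}L^2$. We may
assume that $\mathscr M_Q(L,\delta)<\infty$ and $0<R\le1$. Then
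$\beta\equiv d/R\ge1$. Choose $\delta$-nets $W_u\subset\cS_u$ and
$W_w\subset\cS_w$ in $\ell_\infty$ with
$\abs{W_u}\abs{W_w}\le(3L/\delta)^{m+n}$. Let
\[
V_u(A)\equiv\sum_{w\in W_w}e^{-\beta X(u,w;A)},\qquad
U(A)\equiv\sum_{u\in W_u}\frac1{V_u(A)}.
\]
Round $u$ and $w$ to the nets, and compare each sum with its largest term. This
gives
\[
\big|\Psi(A)-\beta^{-1}\log U(A)\big|
\le L\delta\sum_{i,j}\abs{A_{ij}}+\mathscr M_Q(L,\delta)+3d/\beta,
\]
and $d/\beta=R$. As a function of the $mn$ entries, each $V_u$ satisfies
\eqref{eq:relative} with $\Lambda=\beta L^2$. By the chain rule, the
derivatives of $1/V_u$ of orders $1,2,3$ in one entry are bounded by
$\Lambda/V_u$, $3\Lambda^2/V_u$ and $13\Lambda^3/V_u$. So $U$ satisfies
\eqref{eq:relative} with the constant $3\beta L^2$. Lemma \ref{lem:lindeberg}
with $\theta=1/\beta$ bounds the cost of replacing $A$ by $B$ in
$\E\sfg(\beta^{-1}\log U)$ by $CK_\sfg\beta^2L^6M_3=CK_\sfg R$. For min-max,
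change the signs of $A$, $B$ and $Q$, and transpose if necessary. \qed

\appendix
\section{A technical tool}\label{sec:tools}

The following is the Marcinkiewicz--Zygmund inequality \cite{MZ37} combined
with H\"older's inequality.

\begin{theorem}\label{thm:MZ}
For every $s\ge2$ there is $C_s$ such that all independent centered random
variables $X_1,\dots,X_n$ satisfy
\[
\E\Big|\sum_{j=1}^nX_j\Big|^s\le C_s\,n^{s/2-1}\sum_{j=1}^n\E\abs{X_j}^s.
\]
\end{theorem}

\begin{thebibliography}{TAH18}

\bibitem[CH06]{CH06}
P.~Carmona and Y.~Hu, \emph{Universality in Sherrington--Kirkpatrick's spin
glass model}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{42} (2006),
215--222.

\bibitem[Cha05]{Cha05}
S.~Chatterjee, \emph{A simple invariance theorem}, arXiv:math/0508213 (2005).

\bibitem[Cha06]{Cha06}
S.~Chatterjee, \emph{A generalization of the Lindeberg principle}, Ann. Probab.
\textbf{34} (2006), 2061--2076.

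\bibitem[Han24]{Han24}
Q.~Han, \emph{Entrywise dynamics and universality of general first order
methods}, arXiv:2406.19061 (2024).

\bibitem[HS23]{HS23}
Q.~Han and Y.~Shen, \emph{Universality of regularized regression estimators in
high dimensions}, Ann. Statist. \textbf{51} (2023), 1799--1823. Statement
numbers refer to arXiv:2206.07936 (June 2022).

\bibitem[KM11]{KM11}
S.~B. Korada and A.~Montanari, \emph{Applications of the Lindeberg principle in
communications and statistical learning}, IEEE Trans. Inform. Theory
\textbf{57} (2011), 2440--2450.

\bibitem[KS26]{KS26}
F.~Koehler and Y.~Sohn, \emph{Universality and sharp thresholds for ellipsoid
fitting}, arXiv:2608.27372 (2026).

\bibitem[LS24]{LS24}
S.~Lahiry and P.~Sur, \emph{Universality in block dependent linear models with
applications to nonparametric regression}, arXiv:2401.00344.

\bibitem[MS22]{MS22}
A.~Montanari and B.~Saeed, \emph{Universality of empirical risk minimization},
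Conference on Learning Theory (2022); arXiv:2202.08832.

\bibitem[MZ37]{MZ37}
J.~Marcinkiewicz and A.~Zygmund, \emph{Sur les fonctions ind\'ependantes},
Fund. Math. \textbf{29} (1937), 60--90.

\bibitem[OT18]{OT18}
S.~Oymak and J.~A. Tropp, \emph{Universality laws for randomized dimension
reduction, with applications}, Inf. Inference \textbf{7} (2018), 337--446.

\bibitem[TAH18]{TAH18}
C.~Thrampoulidis, E.~Abbasi and B.~Hassibi, \emph{Precise error analysis of
regularized $M$-estimators in high dimensions}, IEEE Trans. Inform. Theory
\textbf{64} (2018), 5592--5628.

\bibitem[Tal11]{Tal11}
M.~Talagrand, \emph{Mean field models for spin glasses. Volume I}, Springer,
2011.

\end{thebibliography}

\end{document}
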